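\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

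\title[Instantons on rationally connected threefolds]{Chern classes of instantons on Fano and rationally connected threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the existence of slope-stable weak instantons with trivial determinant on a rationally connected threefold $X$, when $c_2$ is the class of a smooth free rational curve. In rank $n\ge3$ it reads $|c_3|\le -K_X\cdot c_2-2n$, together with a parity condition. For a simple structure group $G$, the minimal value of $-K_X\cdot c_2$ depends only on $G$, and we determine it, except for one value when $G=E_8$. On Fano threefolds of Picard rank one, no assumption on $c_2$ is needed.

Next, we prove a similar criterion for bundles having the slope of an exceptional bundle. Finally, we show that our instantons can be chosen to stay stable on any given anticanonical K3 surface, where they give Lagrangian families of $G$-bundles.
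\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Instanton bundles entered algebraic geometry through the twistor transform, which turns Yang--Mills instantons on $S^4$ into bundles on $\PP^3$, see \cite{ADHM}. In that setting the existence problem was solved at the outset: for each compact simple group, Atiyah, Hitchin and Singer found the charges that carry an irreducible instanton \cite[\S8]{AHS}.

On other threefolds the answer is much less complete. Faenzi \cite{Fa} and Kuznetsov \cite{Ku} introduced rank-2 instantons on Fano threefolds of Picard rank one. Rank-2 instantons in higher Picard rank have mostly been studied one family at a time, see \cite{ACG} and the references therein. In higher rank, Comaschi and Faenzi \cite{CF} studied the minimal charge of stable instantons on Fano threefolds of Picard rank one, for Chern characters that are invariant under duality. As they point out, exact criteria for the existence of stable bundles are rare in dimension three.

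The aim of this article is to show that one such criterion holds on all rationally connected threefolds at once, for all values of $c_3$ and for all simple structure groups. The thresholds do not depend on the threefold.

\medskip

Let $X$ be a smooth projective rationally connected threefold over $\C$, and let $G$ be a simply connected simple algebraic group with Lie algebra $\fg$. Given a principal $G$-bundle $P$ and a $G$-module $V$, we write $P(V)$ for the associated vector bundle. The class $c_2(P)$ is defined by $c_2(P(V))=\iota_V\,c_2(P)$, where $\iota_V$ is the Dynkin index \cite{Dy}. We fix an irreducible module $V_G$ of the dimension listed below, and we put
\[
d_G=\left\lceil \frac{2\dim V_G}{\iota_{V_G}}\right\rceil,\qquad t_G=\left\lceil \frac{d_G}{2}\right\rceil .
\]
\[
\begin{array}{c||c|c|c|c|c|c|c|c|c}
G & \SL_n & \Sp_{2n} & \Spin_7 & \Spin_m & G_2 & F_4 & E_6 & E_7 & E_8\\
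 & n\ge3 & n\ge1 & & m\ge8 &&&&&\\ \hline\hline
\dim V_G & n & 2n & 8 & m & 7 & 26 & 27 & 56 & 248\\
\iota_{V_G} & 1&1&2&2&2&6&6&12&60\\
d_G & 2n&4n&8&m&7&9&9&10&9\\
t_G & n&2n&4&\lceil m/2\rceil&4&5&5&5&5
\end{array}
\]

Since $K_X$ need not have a square root, we retain the part of the instanton vanishing that makes sense on every threefold.

\begin{definition}\label{def:weak}
Fix a polarization on $X$.
\begin{enumerate}[label=\roman*)]
\item A \textbf{weak instanton} is a slope-semistable vector bundle $E$ with $c_1(E)=0$ and $H^1(E\otimes K_X)=H^1(E^*\otimes K_X)=0$.
\item A \textbf{weak $G$-instanton} is a $G$-bundle $P$ such that $P(V_G)$ is a weak instanton.
\item A $G$-bundle $P$ has \textbf{full holonomy} if $P(V)$ is slope-stable for every irreducible $V$, cf.\ \cite{BK}. It is \textbf{unobstructed} if $H^2(P(\fg))=0$.
\end{enumerate}
\end{definition}

On Fano threefolds of Picard rank one and even index, the instanton bundles of \cite{CF} are weak instantons, by \cite[Lemma 2.1]{CF}. We call a curve class \textbf{free} if it is the class of a smooth rational curve with globally generated normal bundle.

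\begin{mthm}\label{main:existence}
Let $\beta$ be a free class on $X$ and put $d=-K_X\cdot\beta$.
\begin{enumerate}[label=\roman*)]
\item Let $n\ge3$ and $c\in\mathbb Z$. There is a slope-stable weak instanton of rank $n$ with $c_2=\beta$ and $c_3=c$ if and only if
\[
|c|\le d-2n\qquad\text{and}\qquad c\equiv d \pmod 2 .
\]
\item Assume $(G,d)\neq(E_8,9)$. There is a weak $G$-instanton with full holonomy and $c_2=\beta$ if and only if $d\ge d_G$ and, when $G=\Sp_{2n}$, $d$ is even.
\end{enumerate}
The bundles can be chosen unobstructed and with full holonomy for all polarizations. The numerical conditions are necessary for every class $\beta$, free or not.
\end{mthm}

Rank $2$ is the case $G=\Sp_2$. Let $X$ be a Fano threefold which is not a product. By Burke and Jovinelly \cite[Theorem 1.5]{BJ}, a nef integral curve class with $d\ge3$ is free as soon as it lies in the interior of the Mori cone. So Main Theorem \ref{main:existence} applies to all these classes. In particular, \emph{on Fano threefolds of Picard rank one it holds for every class $\beta$}.

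On $\PP^3$, item ii) gives back the list of \cite{AHS}. On Del Pezzo threefolds we obtain the full analogue of the gauge-theoretic statement: for $k\ge t_G$, and only then, there is a $G$-bundle of charge $k$ with full holonomy all of whose associated bundles are instantons in the sense of \cite{CF} (Theorem \ref{thm:delpezzo}).

\medskip

When the Fano index is odd, the instantons of \cite{CF} have slope $-1/2$, and a minimal rank-2 bundle takes the place of $\cO_X$. Our method allows other slopes as well. A bundle on $\PP^1$ is \textbf{balanced} if the degrees of its summands differ by at most one.

\begin{mthm}\label{main:exceptional}
Let $F$ be a slope-stable exceptional bundle of rank $r\ge2$ on $X$. Let $C\subset X$ be a smooth free rational curve such that $F|_C$ is balanced, let $Q$ be a line bundle on $C$, and let $n\ge2$. There is a slope-stable bundle $E$ with
\[
\ch(E)=n\ch(F)-\ch(Q),\qquad \Ext^2(F,E)=\Ext^2(E,F)=0
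\]
if and only if $n\le\chi(F,Q)$ and $n\le\chi(Q,F)$. In this case $E$ can be chosen unobstructed.
\end{mthm}

For the spinor bundle on the quadric and for the rank-2 Mukai bundle in even genus, the case $\chi(F,Q)=\chi(Q,F)$ of these inequalities gives the bounds $n\le3k$ and $n\le k$ of \cite{CF}.

Finally we turn to restrictions. The next result extends the even-index case of \cite[Main Theorem 2]{CF}, with no generality assumption on the surface.

\begin{mthm}\label{main:K3}
The bundles $P$ of Main Theorem \ref{main:existence} can be chosen trivial on the general member of every component of the space of free rational curves. Given any smooth $S\in|-K_X|$, we can ask moreover that:
\begin{enumerate}[label=\roman*)]
\item $P|_S$ has full holonomy for every polarization of $S$;
\item restriction is a Lagrangian immersion of the deformation space of $P$ into that of $P|_S$.
\end{enumerate}
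\end{mthm}

Let us describe the method. We do not use induction on the rank or on the charge. We degenerate $X$ to the normal cone of a rational curve $C$, place an instanton of charge one on each normal plane, and smooth the resulting bundle. This is an algebraic form of Taubes' gluing \cite{Ta}, in the spirit of Donaldson and Friedman \cite{DF}. It replaces the elementary transformations of \cite{Fa}, which are not available for general $G$.

Centred framed instantons of charge one are parametrised by the minimal nilpotent orbit of $\fg$, see \cite{Kr}. So the gluing datum is a rational curve of degree $d-2$ in the projectivization of this orbit. The key point is that the smoothed bundle has full holonomy as soon as this curve generates $\fg$ as a Lie algebra. We then show that generating curves exist in all the degrees that Riemann--Roch allows, apart from $(E_8,9)$. Here we start from a theorem of Cohen, Steinbach, Ushirobira and Wales \cite{CSUW}.

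Some questions are left open. We do not decide the case $(G,d)=(E_8,9)$, which cannot occur if $K_X$ is divisible by $2$. We do not treat existence for classes that are not free. As in \cite{CF}, we construct one generically smooth component of the moduli space, and we prove nothing about its other components or its connectedness.

\medskip

The lower bounds are proved in \S\ref{sec:gen}. In \S\ref{sec:adjoint} we construct generating curves, and in \S\ref{sec:gluing} we prove the gluing theorem. Main Theorems \ref{main:existence} and \ref{main:exceptional} are deduced in \S\ref{sec:existence}, and Main Theorem \ref{main:K3} in \S\ref{sec:K3}.

\section{Generalities}\label{sec:gen}

\subsection{Preliminaries}

Since $X$ is rationally connected, we have $H^i(\cO_X)=0$ for $i>0$, and $\Pic(X)$ is countable. Chern classes are taken up to numerical equivalence. For a bundle $E$ of rank $n$ with $c_1(E)=0$, Riemann--Roch gives
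\begin{equation}\label{eq:RR}
\chi(E)=n+\tfrac12K_X\cdot c_2(E)+\tfrac12c_3(E).
\end{equation}

A smooth rational curve $C$ with $-K_X\cdot C=d$ has a normal bundle $N$ of degree $d-2$. A general deformation of a free rational curve avoids any given closed subset of codimension $2$, and is transverse to any given smooth surface. Both facts follow from the smoothness of the evaluation map, see \cite[\S II.3]{Ko}.

\subsection{The minimal charge}

The lower bound comes from an Euler characteristic, as in \cite{AHS} and \cite{CF}.

\begin{lemma}\label{lem:bound}
Let $E$ be a slope-stable weak instanton of rank $n\ge2$ and put $\delta=-K_X\cdot c_2(E)$. Then $|c_3(E)|\le\delta-2n$ and $c_3(E)\equiv\delta\pmod2$.

Consequently, if $P$ is a weak $G$-instanton with $P(V_G)$ slope-stable, then $d=-K_X\cdot c_2(P)$ is at least $d_G$, and $d$ is even if $G=\Sp_{2n}$.
\end{lemma}

\begin{proof}
Stability gives $H^0(E)=H^0(E^*)=0$, and Serre duality gives $H^2(E)=H^2(E^*)=0$. Hence $\chi(E)$ and $\chi(E^*)$ are non-positive integers, and the first statement follows from \eqref{eq:RR}. For the second one, take $E=P(V_G)$, so that $\delta=\iota_{V_G}d$. If $G$ is symplectic, then $\iota_{V_G}=1$, and $c_3(E)=0$ because $E\simeq E^*$.
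\end{proof}

\begin{remark}
The cohomological vanishing cannot be dropped. Let $f\colon X\to\PP^3$ be a sextic double solid, and let $E$ be a slope-stable instanton bundle on $\PP^3$ of charge $k$ and rank $n=2k$. Then $f^*E$ is polystable. It is simple since $f_*\cO_X=\cO\oplus\cO(-3)$, hence it is stable. However $-K_X\cdot c_2(f^*E)=n$.
\end{remark}

\subsection{Long root elements}\label{sub:roots}

A \textbf{long root element} of $\fg$ is a conjugate of a highest root vector $x_\theta$. These elements form one $G$-orbit, which is stable under scaling. Its image $Z_G\subset\PP(\fg)$ is a projective homogeneous variety, called the \textbf{adjoint variety}. For $\SL_n$ and $\GL_n$, the long root elements are the nilpotent matrices of rank one.

The coroot $\theta^\vee$ defines a grading
\[
\fg=\fg_{-2}\oplus\fg_{-1}\oplus\fg_0\oplus\fg_1\oplus\fg_2,\qquad \fg_2=\C x_\theta .
\]
So, under the subgroup $\SL_2$ attached to $\theta$, the module $\fg$ is the sum of $\mathfrak{sl}_2$ and of standard and trivial modules. For $G\ne E_8$, the module $V_G$ has only standard and trivial summands, so long root elements act on it with square zero.

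We will use the following result. The numbers of generators found in \cite{CSUW} are exactly the numbers $t_G$ of our table.

\begin{theorem}[\cite{CSUW}]\label{thm:CSUW}
The Lie algebra $\fg$ is generated by $t_G$ long root elements. Two long root elements which are not orthogonal for the Killing form generate a copy of $\mathfrak{sl}_2$.
\end{theorem}

The non-zero nilpotent elements of such a copy of $\mathfrak{sl}_2$ are all conjugate. They form a conic in $Z_G$ through the two given points.

\section{Rational curves on adjoint varieties}\label{sec:adjoint}

We say that a curve mapping to $Z_G$ is \textbf{generating} if the linear span of its image generates $\fg$ as a Lie algebra. Degrees are computed in $\PP(\fg)$.

For $G=\SL_n$, a map $\PP^1\to Z_G$ has the form $v\otimes\xi$, where $\xi$ is a covector of forms of degree $a$ and $v$ is a vector of forms of degree $b$, with $\xi(v)=0$. We call $(a,b)$ its bidegree. For $n\ge3$, lines of bidegrees $(1,0)$ and $(0,1)$ pass through every point of $Z_G$.

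\begin{proposition}\label{prop:curves}
Let $d\ge d_G$, with $d$ even if $G=\Sp_{2n}$, and assume $(G,d)\ne(E_8,9)$. Then there is a generating map $\PP^1\to Z_G$ of degree $d-2$. If $G=\SL_n$ with $n\ge3$, there is one of every bidegree $(a,b)$ with $a,b\ge n-1$.
\end{proposition}

\begin{proof}
\setcounter{step}{0}
\begin{step}[Reduce to trees of rational curves]
Since $Z_G$ is homogeneous, every stable map of genus $0$ to $Z_G$ is a limit of maps from $\PP^1$, see \cite[Theorems 2 and 3]{FP}. If the stable map is generating, the images of finitely many smooth points of its domain already generate $\fg$. These points extend to local sections in a smoothing, and generating $\fg$ is an open condition. So it is enough to construct generating trees of the required degrees.
\end{step}

\begin{step}[Find lines in $Z_G$]
Assume that $G$ is not symplectic. Then there is a long root $\alpha$ with $x_\alpha\in\fg_1$. The difference $\theta-\alpha$ is a root, while $2\theta-\alpha$ is not. Hence
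\[
\exp(s\ad x_{\theta-\alpha})\,x_\alpha=x_\alpha+s\lambda x_\theta\qquad\text{for some }\lambda\neq0 .
\]
Let $G_0$ be the connected subgroup with Lie algebra $\fg_0$, and put $\Lambda=G_0\cdot x_\alpha\subset\fg_1$. We deduce that the line through $[x_\theta]$ and $[y]$ lies in $Z_G$ for all $y\in\Lambda$. By homogeneity there are lines through every point of $Z_G$.
\end{step}

\begin{step}[The case $d\ge2t_G$]
By Theorem \ref{thm:CSUW}, $t_G$ general long root elements generate $\fg$, and any two of them are joined by a conic. This gives a generating chain of $t_G-1$ conics, whose degree is $2t_G-2$. For $\SL_n$ its bidegree is $(n-1,n-1)$. We reach all the required higher degrees and bidegrees by attaching conics if $G$ is symplectic, and lines otherwise.
\end{step}

\begin{step}[The case $d=2t_G-1$]
The remaining groups are listed below. In each case we choose a subalgebra $\fh$ generated by a subsystem of long roots containing $\theta$. Irreducible $\fh$-modules are denoted by their dimensions.
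\[
\begin{array}{c||c|c}
G&\fh&\fg/\fh\\ \hline\hline
G_2&\mathfrak{sl}_3&\mathbf3\oplus\mathbf3^*\\
\Spin_{2n+1},\ n\ge4&\mathfrak{so}_{2n}&\mathbf{2n}\\
F_4&\mathfrak{so}_8&\mathbf8_1\oplus\mathbf8_2\oplus\mathbf8_3\\
E_6&\mathfrak{so}_8&(\mathbf1\oplus\mathbf8_1\oplus\mathbf8_2\oplus\mathbf8_3)^{\oplus2}
\end{array}
\]
In all cases $\fh$ is generated by $t_G-1$ long root elements. By Step 3 there is a chain of conics of degree $2t_G-4$ in $Z_G\cap\PP(\fh)$ which generates $\fh$. After conjugation, it passes through $[x_\theta]$. Attach to it the line through $[x_\theta]$ and $[y]$, for a general $y\in\Lambda$. The resulting tree has degree $d-2$, and we must check that $\fh$ and $y$ generate $\fg$.

For these groups $\fg_1$ is an irreducible $G_0$-module, so it is spanned by the irreducible variety $\Lambda$. The eigenvalues of $\theta^\vee$ on $\fg/\fh$ lie in $\{0,\pm1\}$, so every non-trivial summand of $\fg/\fh$ has a non-zero part of degree $1$. Hence $y$ has a non-zero component in each such summand. In the first three cases the summands are pairwise non-isomorphic. So $y$ generates the $\fh$-module $\fg/\fh$, and we are done.

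Let $G=E_6$. Then $\fg_1=\bigwedge^3\C^6$ as a module over $\mathfrak{sl}_6\subset\fg_0$, and $\Lambda$ consists of the non-zero decomposable vectors. The roots of $\fh$ orthogonal to $\theta$ give three commuting copies of $\mathfrak{sl}_2$. They split $\C^6$ as $A_1\oplus A_2\oplus A_3$, with $\dim A_i=2$. Up to numbering, the degree $1$ part of the isotypic component $\mathbf8_i\otimes\C^2$ is
\[
A_i\otimes\left({\textstyle\bigwedge^2}A_j\oplus{\textstyle\bigwedge^2}A_k\right),\qquad\{i,j,k\}=\{1,2,3\}.
\]
A tensor of rank $2$ in this space generates the $\fh$-module $\mathbf8_i\otimes\C^2$. Let $a_i,a_i'$ be a basis of $A_i$. The decomposable vector $(a_j+a_i)\wedge(a_j'+a_k)\wedge(a_k'+a_i')$ has component
\[
a_i'\otimes(a_j\wedge a_j')+a_i\otimes(a_k\wedge a_k'),
\]
which has rank $2$. Since $\Lambda$ is irreducible, the component of $y$ has rank $2$ for all three values of $i$. The trivial summands come from the Cartan subalgebra. So the subalgebra generated by $\fh$ and $y$ contains all root spaces, and it equals $\fg$.\qedhere
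\end{step}
\end{proof}

\section{Gluing instantons along curves}\label{sec:gluing}

In this section $G$ is either simple or a general linear group. We fix the following data:
\begin{itemize}
\item a $G$-bundle $P_0$ on $X$;
\item a smooth curve $C\subset X$, possibly disconnected, with normal bundle $N$;
\item a section $e\in H^0(C,P_0(\fg)\otimes\det N)$ whose value at every point is a long root element.
\end{itemize}

\subsection{The local model}

Let $\pi\colon Y=\PP(N\oplus\cO_C)\to C$ be the projective completion of the total space of $N$. We denote its zero section by $C_0$ and its divisor at infinity by $D=\PP(N)$. We first construct a $G$-bundle $P_Y$ on $Y$ whose restriction to $D$ is identified with $\pi^*P_0$.

The local splittings of the tautological sequence
\[
0\to\cO_D(-1)\to\pi^*N\to\cO_D(1)\otimes\pi^*\det N\to0
\]
form a torsor under $\cO_D(-2)\otimes\pi^*\det N^{-1}$. The open set $Y\setminus C_0$ is the total space of $\cO_D(1)$. Let $z$ be the tautological section of the pull-back of $\cO_D(1)$, which vanishes along $D$. We pull the torsor back to $Y\setminus C_0$ and multiply it by $z^2$. This gives a torsor under the additive group $\pi^*\det N^{-1}$, trivialized along $D$.

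This additive group acts on $\pi^*P_0$ through $u\mapsto\exp(ue)$. We define $P_Y$ on $Y\setminus C_0$ as the twist of $\pi^*P_0$ by the torsor. It comes with an identification $P_Y|_D=\pi^*P_0|_D$.

\'Etale locally on $C$, we can trivialize $N$ and $P_0$ so that $e$ is constant. Then $P_Y$ is pulled back from $\PP^2\setminus\{o\}$, where $o=(0:0:1)$. In suitable coordinates $(x:y:z)$, its transition function from the chart $x\ne0$ to the chart $y\neq0$ is
\begin{equation}\label{eq:transition}
\exp\left(\frac{z^2}{xy}\,e\right).
\end{equation}
So it is induced from a subgroup $\SL_2$ whose Lie algebra contains $e$. The corresponding rank-2 bundle is the extension of $\cO$ by $\cO$ with class $z^2/xy$. It extends to $\PP^2$ as the locally free Serre extension
\begin{equation}\label{eq:serre}
0\to\cO_{\PP^2}\to U\to\cI_o\to0 .
\end{equation}
Thus $P_Y$ extends locally across $C_0$. Since $G$ is affine and $C_0$ has codimension $2$, the local extensions are unique up to unique isomorphism. They glue to a $G$-bundle $P_Y$ on $Y$.

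For a $G$-module $V$, we put
\[
\cV_V=R^1\pi_*\big(P_Y(V)(-D)\big).
\]

\begin{lemma}\label{lem:local}
The following hold.
\begin{enumerate}[label=\roman*)]
\item\label{loc1} The sheaf $\cV_V$ is locally free of rank $\iota_V$, and $R^i\pi_*(P_Y(V)(-D))=0$ for $i\ne1$.
\item\label{loc2} A section of $P_Y(V)$ over the plane $\pi^{-1}(p)$ is determined by its constant value $v\in P_0(V)_p$ along the line at infinity, and $e(p)v=0$.
\item\label{loc3} If $e$ acts on $V$ with square zero, then $\cV_V\simeq P_0(V)|_C/\ker e$.
\item\label{loc4} There is an exact sequence $P_0(\fg)|_C\to\cV_\fg\to N\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a fibre of $\pi$, the bundle $P_Y(V)$ has $c_1=0$ and $c_2=\iota_V$, and it is trivial on the line at infinity. So its twist by $\cO(-1)$ has $h^0=h^2=0$ and Euler characteristic $-\iota_V$. This gives \ref{loc1} and the first part of \ref{loc2}.

A section over the fibre is a pair of $V$-valued functions $f_1,f_2$ on the two charts, related by \eqref{eq:transition}. Expand $f_i=\sum_jz^jf_{i,j}$. Then $f_{1,0}=f_{2,0}=v$, and
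\[
f_{2,2}-f_{1,2}=\frac{e(p)v}{xy}.
\]
Since $1/xy$ is a non-zero class in $H^1(\cO_{\PP^1}(-2))$, we get $e(p)v=0$. This proves \ref{loc2}.

Restriction to $D$ gives an exact sequence
\begin{equation}\label{eq:infinity}
0\to\pi_*P_Y(V)\to P_0(V)|_C\to\cV_V\to R^1\pi_*P_Y(V)\to0 .
\end{equation}
By \eqref{eq:serre} we have $h^0(U)=1$ and $h^1(U)=h^2(U)=0$. If $e$ has square zero on $V$, then $P_Y(V)$ is fibrewise a sum of copies of $U$ and $\cO$. Hence the last term of \eqref{eq:infinity} vanishes, and the first one is a subbundle with the same rank as $\ker e$. It equals $\ker e$ by \ref{loc2}, which proves \ref{loc3}.

The transition function fixes $e$, so $e$ defines a section of $P_Y(\fg)\otimes\pi^*\det N$. Pairing with this section by a non-degenerate invariant form gives a map $P_Y(\fg)\to\pi^*\det N$. On a fibre, $P_Y(\fg)$ is the sum of $S^2U$ and of copies of $U$ and $\cO$. The map is the projection onto $S^2U$, followed by the surjection in
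\[
0\to U\to S^2U\to\cI_o^2\to0 .
\]
So its image is $\cI_{C_0}^2\otimes\pi^*\det N$, and its kernel has no higher direct images. The sheaf $R^1\pi_*\cI_{C_0}^2$ is the cokernel of $\cO_C\to\pi_*(\cO_Y/\cI_{C_0}^2)$, which is $N^*$. Therefore
\[
R^1\pi_*P_Y(\fg)\simeq N^*\otimes\det N\simeq N,
\]
and \ref{loc4} follows from \eqref{eq:infinity}.
\end{proof}

\subsection{Smoothing}

In addition to the data above, we fix a countable set $\mathcal L$ of vector bundles on $X$ containing all line bundles. We may also fix a smooth K3 surface $S\subset X$ transverse to $C$.

\begin{theorem}\label{thm:gluing}
Assume that
\[
H^2(X,P_0(\fg))=0,\qquad H^1(C,P_0(\fg)|_C)=0,\qquad H^1(C,N)=0 .
\]
Then there is an unobstructed $G$-bundle $P$ on $X$ such that the following hold for every $G$-module $V$.
\begin{enumerate}[label=\roman*)]
\item\label{gl1} We have $\ch(P(V))=\ch(P_0(V))-\ch(\cV_V)$, where $\cV_V$ is seen as a sheaf on $X$.
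\item\label{gl2} For all $L\in\mathcal L$ and all $i$,
\[
h^i(P(V)\otimes L)\le h^i(P_0(V)\otimes L)+h^{i-1}(C,\cV_V\otimes L).
\]
\item\label{gl3} Let $W$ be $X$ or $S$. Suppose that $P(V)|_W$ has a subsheaf of rank $j>0$ and determinant $L^{-1}$. Then $P_0(\bigwedge^jV)|_W\otimes L$ has a non-zero, pointwise decomposable section $s$ such that $e(p)s(p)=0$ for all $p\in C\cap W$.
\item\label{gl4} If $P_0$ is trivial, then $P$ is trivial on the general member of every component of the space of free rational curves.
\end{enumerate}
\end{theorem}

The proof has three steps. We glue $P_0$ and $P_Y$ on a degeneration of $X$, we deform the result to the nearby fibres, and we specialize subsheaves back to the central fibre.

\begin{proof}
\setcounter{step}{0}
\begin{step}[Construct a bundle on the central fibre]
Let $\mathcal X\to\mathbb A^1$ be the blow-up of $X\times\mathbb A^1$ along $C\times\{0\}$. Its central fibre is $X_0=\tilde X\cup_DY$, where $\sigma\colon\tilde X\to X$ is the blow-up along $C$. The other fibres are copies of $X$. The bundles $\sigma^*P_0$ and $P_Y$ agree along $D$, so they define a $G$-bundle $P'$ on $X_0$. For each $V$ there is an exact sequence
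\[
0\to P_Y(V)(-D)\to P'(V)\to\sigma^*P_0(V)\to0 .
\]
Tensor it with the pull-back of $L\in\mathcal L$. Using Lemma \ref{lem:local}\ref{loc1} and $R\sigma_*\cO_{\tilde X}=\cO_X$, we obtain
\begin{align}
h^i(X_0,P'(V)\otimes L)&\le h^i(P_0(V)\otimes L)+h^{i-1}(\cV_V\otimes L),\label{eq:h}\\
\chi(X_0,P'(V)\otimes L)&=\chi(P_0(V)\otimes L)-\chi(\cV_V\otimes L).\label{eq:chi}
\end{align}
Our assumptions and Lemma \ref{lem:local}\ref{loc4} give $H^1(\cV_\fg)=0$. Hence $H^2(X_0,P'(\fg))=0$.
\end{step}

\begin{step}[Deform to the nearby fibres]
The stack of $G$-bundles on the fibres of $\mathcal X\to\mathbb A^1$ is algebraic and locally of finite presentation \cite{Wa}. The obstructions to deforming $P'$ lie in $H^2(X_0,P'(\fg))$, so this stack is smooth over $\mathbb A^1$ at $P'$. Hence there are a connected curve $T$, \'etale over $\mathbb A^1$, with a single point $t_0$ over $0$, and a family $(P_t)_{t\in T}$ of $G$-bundles on the fibres with $P_{t_0}=P'$.

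We take $P=P_t$ for a very general $t\in T$. There are countably many pairs $(V,L)$ up to isomorphism. So semicontinuity and \eqref{eq:h} give \ref{gl2}, and in particular $P$ is unobstructed.

By \eqref{eq:chi}, the class $\gamma=[P(V)]-[P_0(V)]+[\cV_V]$ satisfies $\chi(\gamma\otimes L)=0$ for all line bundles $L$. It has rank zero. We expand $\chi(\gamma\otimes L)$ as a polynomial in $c_1(L)$. The quadratic term shows that $c_1(\gamma)$ is numerically trivial, by the Hodge index theorem. The linear and constant terms then show the same for $\ch_2(\gamma)$ and $\ch_3(\gamma)$. This is \ref{gl1}.

For \ref{gl4}, choose a curve disjoint from $C$ in each of the countably many components. The bundle $P'$ is trivial on these curves. Triviality of a $G$-bundle on $\PP^1$ is an open condition, so $P$ is trivial on them and on their general deformations.
\end{step}

\begin{step}[Specialize subsheaves]
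Let $\mathcal W\to T$ be the base change of the strict transform of $W\times\mathbb A^1$ in $\mathcal X$. Its central fibre is the union of the blow-up $\tilde W$ of $W$ along $C\cap W$ and of $\pi^{-1}(C\cap W)$.

Fix $V$, $j$ and $L\in\Pic(W)$. The non-zero sections of the bundles $P_t(\bigwedge^jV)\otimes L$ on the fibres of $\mathcal W$, up to scalars, form a projective scheme over $T$, by \cite[7.7.6]{EGA}. The Pl\"ucker relations define a closed subset of it. So the set of $t\in T$ for which there is a non-zero pointwise decomposable section is either finite or all of $T$. There are countably many triples $(V,j,L)$, and we may assume that our point $t$ avoids all the finite sets.

Now take a subsheaf as in \ref{gl3}. Its determinant gives a non-zero pointwise decomposable section at $t$. Hence there is also one on the central fibre. Its restriction to $\tilde W$ is the pull-back of a section $s$ on $W$. For $p\in C\cap W$, its restriction to the plane $\pi^{-1}(p)$ has value $s(p)$ at infinity. By Lemma \ref{lem:local}\ref{loc2}, we have $s\ne0$ and $e(p)s(p)=0$.\qedhere
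\end{step}
\end{proof}

\section{Existence of stable instantons}\label{sec:existence}

\subsection{Instantons with trivial determinant}

Let $G$ be simple and let $P_0$ be the trivial bundle. The assumptions of Theorem \ref{thm:gluing} hold whenever $C$ is a disjoint union of smooth free rational curves. Stability is then reduced to a question about $\fg$.

\begin{lemma}\label{lem:holonomy}
Let $P$ be given by Theorem \ref{thm:gluing}, with $P_0$ trivial, and let $W$ be $X$ or $S$. If the elements $e(p)$, for $p\in C\cap W$, generate $\fg$, then $P|_W$ has full holonomy for every polarization of $W$.
\end{lemma}

\begin{proof}
Let $V$ be irreducible. Let $\cF\subset P(V)|_W$ have rank $j$, with $0<j<\dim V$, and determinant $L^{-1}$. Theorem \ref{thm:gluing}\ref{gl3} gives a non-zero section $s$ of $\bigwedge^jV\otimes L$, so $L$ is effective.

Suppose that $L$ is trivial. Then $s$ is a constant decomposable vector, which is killed by a set of generators of $\fg$. It defines a submodule of $V$ of dimension $j$, which is impossible. So $L$ is effective and non-trivial, and $\cF$ has negative slope for every polarization.
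\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main:existence}]
The conditions are necessary by Lemma \ref{lem:bound}. Let us show that they are sufficient, starting with ii).

Let $C$ be a smooth free rational curve of class $\beta$, so that $\det N\simeq\cO_{\PP^1}(d-2)$. Proposition \ref{prop:curves} gives a generating map $C\to Z_G$ of degree $d-2$. It is defined by a section $e$ of $\fg\otimes\det N$ whose values are long root elements. Let $P$ be the unobstructed bundle obtained from Theorem \ref{thm:gluing}. It has full holonomy by Lemma \ref{lem:holonomy}. Since $\cV_V$ has rank $\iota_V$, item \ref{gl1} of that theorem gives $c_2(P)=\beta$.

By Serre duality, it remains to check that $H^2(P(V))=0$ for $V=V_G$ and $V=V_G^*$. If $G=E_8$, this is unobstructedness. Otherwise, Lemma \ref{lem:local}\ref{loc3} shows that $\cV_V$ is a quotient of a trivial bundle on $\PP^1$. So $H^1(\cV_V)=0$, and we conclude by Theorem \ref{thm:gluing}\ref{gl2}.

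For i), take $G=\SL_n$ and put
\[
a=\frac{d-2-c}2,\qquad b=\frac{d-2+c}2 .
\]
By assumption, these are integers and are at least $n-1$. We apply the same construction to a generating map $e=v\otimes\xi$ of bidegree $(a,b)$, and we set $E=P(\C^n)$. By Lemma \ref{lem:local}\ref{loc3}, we have $\cV_{\C^n}\simeq\cO_C^n/\ker\xi\simeq\cO_{\PP^1}(a)$. Hence $\chi(E)=n-a-1$, and \eqref{eq:RR} gives $c_3(E)=c$.
\end{proof}

Let $h^\vee$ be the dual Coxeter number of $G$, so that $\iota_\fg=2h^\vee$.

\begin{corollary}\label{cor:dimension}
The deformation space of each of the bundles constructed above is smooth of dimension $h^\vee d-\dim G$. In particular, under the conditions of Main Theorem \ref{main:existence} i), the moduli space of slope-stable bundles of rank $n$ with Chern classes $(0,\beta,c)$ has a generically smooth component of dimension $nd-n^2+1$.
\end{corollary}

\begin{proof}
We have $H^0(P(\fg))=0$ by stability and $H^2(P(\fg))=0$ by construction. Also, $H^3(P(\fg))=0$ by Theorem \ref{thm:gluing}\ref{gl2}. So the dimension is $-\chi(P(\fg))$, which we compute by \eqref{eq:RR}.
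\end{proof}

\subsection{Instantons on Del Pezzo threefolds}

Let $X$ be a Fano threefold of Picard rank one and index $2$, and let $l$ be the class of a line. In \cite{CF}, a vector bundle $E$ on $X$ is called an instanton if it is slope-semistable, if $\ch(E)=\ch(E^*)$, and if
\begin{equation}\label{eq:CF}
H^1(E(-1-t))=H^2(E(-1+t))=0\qquad\text{for }t\in\{0,1\}.
\end{equation}

\begin{theorem}\label{thm:delpezzo}
There is a $G$-bundle $P$ on $X$ with full holonomy and $c_2(P)=kl$, such that $P(V)$ is an instanton in this sense for every $G$-module $V$, if and only if $k\ge t_G$.
\end{theorem}

\begin{proof}
Such a bundle is a weak $G$-instanton, so $2k\ge d_G$ by Lemma \ref{lem:bound}. This means $k\ge t_G$.

Conversely, let $k\ge t_G$. The threefold $X$ contains lines with trivial normal bundle. They are free, so we can choose $k$ disjoint ones. Let $C$ be their union. By Theorem \ref{thm:CSUW}, we can choose $e$ constant on each line, with values generating $\fg$. The bundle $P$ of Theorem \ref{thm:gluing} has full holonomy by Lemma \ref{lem:holonomy}.

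Each component of $Y$ is $\PP^1\times\PP^2$, and $P_Y$ is pulled back from $\PP^2$. So $\cV_V$ is trivial for every $V$. As $\ch_3(\cO_l)=0$, Theorem \ref{thm:gluing}\ref{gl1} gives $\ch(P(V))=\dim V-\iota_Vkl$. Line bundles on $X$ have no intermediate cohomology, and
\[
H^0(\cV_V(-1-t))=H^1(\cV_V(-1+t))=0\qquad\text{for }t\ge0 .
\]
Hence \eqref{eq:CF} follows from Theorem \ref{thm:gluing}\ref{gl2}.
\end{proof}

\subsection{Instantons with the slope of an exceptional bundle}

We go back to an arbitrary rationally connected threefold. This time we glue on the bundle $F\otimes\C^n$, with $G=\GL_{nr}$.

\begin{proof}[Proof of Main Theorem \ref{main:exceptional}]
Put $d=-K_X\cdot C\ge2$, and consider the balanced bundles
\[
A=F^*|_C\otimes Q,\qquad B=A^*\otimes\det N .
\]
We set $m=\chi(F,Q)=\chi(A)$ and $m'=\chi(Q,F)=\chi(B)$, so that $m+m'=rd$.

Suppose that $E$ exists. Stability gives $\Hom(F,E)=\Hom(E,F)=0$. Hence $n-m=\chi(F,E)\le0$ and $n-m'=\chi(E,F)\le0$.

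Conversely, assume $m,m'\ge n$. Then all summands of $A$ and $B$ have degree at least $-1$, so $H^1(A)=H^1(B)=0$.

\setcounter{step}{0}
\begin{step}[Choose the gluing datum]
We look for nowhere vanishing sections
\[
I\in H^0(A)\otimes(\C^n)^*,\qquad J\in H^0(B)\otimes\C^n,
\]
both of rank $n$ as tensors, whose contraction in $H^0(\det N)$ is zero. This problem is symmetric in $A$ and $B$, so we may assume $m\le m'$. Then $A$ has slope at most $(d-2)/2$, and $m'\ge d$. In particular all summands of $A$ have degree at most $d-2$.

We claim that a general $I$ vanishes nowhere, and that all summands of $A^{\oplus n}/I\cO_C$ have degree at most $d-2$. These conditions are open, so one example suffices. If $A$ has a summand $\cO$, take a generator of it. Otherwise the smallest degree $a$ of a summand of $A$ satisfies $0<2a\le d-2$. In that case we take two coprime forms in a summand $\cO(a)^{\oplus2}$ of $A^{\oplus n}$, whose quotient is $\cO(2a)$. This proves the claim. A general $I$ also has rank $n$, because $m\ge n$.

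By the claim, the kernel $K$ of $I\colon B^{\oplus n}\to\det N$ is globally generated. Its rank is at least $2$, so a general $J\in H^0(K)$ vanishes nowhere. The space $H^0(K)$ has codimension at most $d-1<m'$ in $H^0(B)\otimes\C^n$. On the other hand, by Flanders' theorem \cite{Fl}, a linear space of $m'\times n$ matrices of rank less than $n$, where $n\le m'$, has codimension at least $m'$. So a general $J$ has rank $n$.
\end{step}

\begin{step}[Glue]
We view $I$ and $J$ as maps
\[
F|_C\otimes\C^n\xrightarrow{\ I\ }Q\xrightarrow{\ J\ }F|_C\otimes\C^n\otimes\det N .
\]
Their composition $e$ is nilpotent of rank one at every point. The assumptions of Theorem \ref{thm:gluing} hold, since $F$ is exceptional, $F|_C$ is balanced and $C$ is free. We apply the theorem with $F,F^*\in\mathcal L$. Let $V$ be the standard module and put $E=P(V)$.

By Lemma \ref{lem:local}\ref{loc3}, we have $\cV_V\simeq Q$ and $\cV_{V^*}\simeq Q^{-1}\otimes\det N$. So $E$ has the required Chern character, and
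\[
\dim\Ext^2(F,E)\le h^1(A)=0,\qquad \dim\Ext^2(E,F)\le h^1(B)=0 .
\]
\end{step}

\begin{step}[Show that $E$ is slope-stable]
Suppose that $E$ has a subsheaf of rank $j$, with $0<j<nr$, of slope at least $\mu(F)$. Let $L^{-1}$ be its determinant. The section $s$ of Theorem \ref{thm:gluing}\ref{gl3} defines a saturated subsheaf $\cF\subset F\otimes\C^n$ of rank $j$ such that $\det\cF\otimes L$ is effective. Then $\mu(\cF)\ge\mu(F)$. Since $F$ is stable, we get $\cF=F\otimes M$ for a proper non-zero subspace $M\subset\C^n$, and $\det\cF\otimes L$ is trivial. In particular $s$ vanishes nowhere.

The equation $e(p)s(p)=0$ says that $e(p)$ preserves $F_p\otimes M$. So, at each $p\in C$, either $I(p)$ vanishes on $F_p\otimes M$, or the image of $J(p)$ lies in $F_p\otimes M$. Since $C$ is irreducible, one of these two conditions holds at all points. This contradicts the fact that $I$ and $J$ have rank $n$.\qedhere
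\end{step}
\end{proof}

\section{Stability of restriction to K3 surfaces}\label{sec:K3}

Let $S\in|-K_X|$ be smooth. Since $H^1(K_X)=H^2(K_X)=0$, it is a K3 surface. Recall that the deformation space of a $G$-bundle $R$ on $S$ with $H^0(R(\fg))=0$ is smooth. It carries Mukai's symplectic form, which is given on $H^1(R(\fg))$ by cup product and the Killing form.

\begin{proof}[Proof of Main Theorem \ref{main:K3}]
The statement about rational curves is Theorem \ref{thm:gluing}\ref{gl4}.

In the proof of Main Theorem \ref{main:existence}, we may choose $C$ transverse to $S$, and include $S$ in the data of Theorem \ref{thm:gluing}. Then $C\cap S$ consists of $d$ distinct points. The section $e$ is a $\fg$-valued binary form of degree $d-2$, so its values at these points span the same subspace of $\fg$ as all its values. Hence they generate $\fg$, and i) follows from Lemma \ref{lem:holonomy}.

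For ii) we follow Tyurin's argument \cite{Ty}. By i) we have $H^0(P(\fg)|_S)=0$. Since $H^2(P(\fg))=0$, Serre duality gives $H^1(P(\fg)\otimes K_X)=0$. The restriction sequence therefore yields
\[
0\to H^1(X,P(\fg))\to H^1(S,P(\fg)|_S)\to H^1(X,P(\fg))^*\to0 .
\]
The first map is the differential of restriction. It is injective, and its image has half the dimension of the target. This image is isotropic, because the pairing of two classes coming from $X$ factors through $H^2(\cO_X)=0$. The same argument applies to all small deformations of $P$, so restriction is a Lagrangian immersion.
\end{proof}

\end{document}
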